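# Two commutators suffice: a short proof of rigidity for invariant random maps and boomerang subalgebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give short proofs of the rigidity theorems of Amrutam, Glasner, Hartman and Jiang. If a boomerang map on $L(\Gamma)$ has a nonzero Fourier coefficient at $(g,h)$ with $g\ne h$, then two applications of Cauchy–Schwarz force a relation among $t$, $g^{-1}tg$ and $h^{-1}th$, for every $t\in\Gamma$. Ping-pong rules this out in acylindrically hyperbolic groups with trivial amenable radical. The same estimate gives rigidity of invariant random maps for mixed identity-free groups and for arithmetic groups, without character rigidity or the Nevo–Stuck–Zimmer theorem.

## 1. Introduction

Let $\Gamma$ be a countable group and $L(\Gamma)$ its von Neumann algebra, with trace $\tau$ and canonical unitaries $\lambda_g$. The group acts by conjugation on three spaces:

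- its subgroups, with the Chabauty topology;
- the unital von Neumann subalgebras $M\subseteq L(\Gamma)$, with the Effros–Maréchal topology, which is that of pointwise $\|\cdot\|_2$-convergence of the trace-preserving expectations $E_M$ [HW, Cor. 2.12];
- the normal trace-preserving unital completely positive maps on $L(\Gamma)$, called simply *maps*, with the point-ultraweak topology.

Invariant Borel probability measures on these spaces are called IRSs, IRAs and IRMs, respectively. A point $p$ is *boomerang* if for every $t\in\Gamma$ there are $n_1<n_2<\cdots$ with $t^{n_i}\cdot p\to p$.

A map $T$ is a *Fourier multiplier* if $T(\lambda_g)\in\mathbb C\lambda_g$ for all $g$. The group is *IRM rigid* if every IRM gives full measure to the Fourier multipliers. It is *mixed identity-free* if every nontrivial element of $\Gamma*\langle z\rangle$ stays nontrivial under some substitution $z\mapsto t\in\Gamma$.

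### The known result

**Theorem A** (Amrutam–Glasner–Hartman–Jiang [AGHJ, Theorems 1.1–1.3, 1.5, 5.2]).

1. *Let $\Gamma$ be a finite product of countable acylindrically hyperbolic groups with trivial amenable radical. Then $\Gamma$ is IRM rigid. Every boomerang map is a Fourier multiplier whose symbol is a boomerang positive definite function. Every boomerang subalgebra is $L(H)$ for a unique boomerang subgroup $H$.*
2. *Every finite product of nontrivial countable mixed identity-free groups is IRM rigid.*
3. *Let $\Gamma$ be as in (1) or (2), or a higher rank $S$-arithmetic subgroup of a connected, absolutely simple, adjoint, split group over a number field. Then every IRA is $L_*\nu$ for a unique IRS $\nu$, which is ergodic if the IRA is.*

Theorem 1.4 of [AGHJ] is a special case of (2). The boomerang version of (2) is false [AGHJ, Example 6.2].

Earlier work concerned the *ISR property* of Amrutam and Jiang [AJ], which says that every invariant subalgebra is $L(N)$ for a normal subgroup $N$. See Kalantar–Panagopoulos [KP] for higher rank lattices, Chifan–Das–Sun [CDS] for acylindrically hyperbolic groups, and Amrutam–Klisse–Pagliero [AKP] for mixed identity-free groups. To my knowledge, [AGHJ] contains the only previous proof of Theorem A.

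### What is new

We prove all of Theorem A without using any result of [AGHJ]. The main theorem, part (1), is proved in §§2–3.

- For (1), the original proof runs three vanishing arguments: for loxodromic elements, for general elements, and for products. It needs the Abbott–Dahmani construction of free products with elementary closures, and it must show that certain commutators are loxodromic. Here one relation handles all elements and all products at once, and the geometry is reduced to ping-pong with three conjugates.
- For (2), the original proof transfers the measure to free products by a compactness argument and then applies (1). Here (2) follows directly from the same relation.
- For arithmetic groups, the original proof uses the Nevo–Stuck–Zimmer theorem, character rigidity and a classification of intermediate subalgebras. Here a dimension argument replaces all three (§4).

The argument of §4 also gives the following results, which appear to be new.

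**Theorem B.**

1. *Let $\Gamma$ be a countable Zariski dense subgroup of a connected adjoint simple group over an algebraically closed field of characteristic zero. Then every boomerang map is a Fourier multiplier, and every boomerang subalgebra is $L(H)$ for a unique boomerang subgroup $H$.*
2. *Every countable linear group with trivial amenable radical, over any field, is IRM rigid. In particular it has the ISR property.*

Part (1) gives the classification of boomerang maps for higher rank lattices left open in [AGHJ, §1]. Whether trivial amenable radical implies the ISR property is recorded as open in [JX]; part (2) settles the linear case. Theorem B is proved in §5 and is not needed for Theorem A.

### Ideas taken from elsewhere

The function $\psi_T$ below, and the idea of conjugating in one factor of a product, come from [AGHJ]. That paper also averages squared moduli, for another purpose, and proves the qualitative part of Lemma 3(iii) by a different argument. Lemma 2 is the standard estimate behind Khintchine's recurrence theorem. Its qualitative form is used in [B], [DJ], [A] and [AGHJ]. Combining recurrence with Zariski closures, as in §5.1, is in the spirit of the Borel density theorem of Glasner and Lederle [GL].

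## 2. The commutator lemma

Write $x^t=t^{-1}xt$ and $[x,t]=x^{-1}x^t$. For $x\in\Gamma\times\Gamma$ and $t\in\Gamma$, these operations are applied in both coordinates.

A *coupling* is a positive definite function $\psi$ on $\Gamma\times\Gamma$ with $\psi(g,1)=\psi(1,g)=\delta_{g,1}$. We call it

- *invariant* if $\psi(x^t)=\psi(x)$ for all $x,t$;
- *recurrent* if $\limsup_{n\to\infty}|\psi(x^{t^n})|\ge|\psi(x)|$ for all $x,t$;
- *diagonal* if $\psi(g,h)=0$ whenever $g\ne h$.

Invariant couplings are recurrent. The first lemma translates the problem into these terms.

**Lemma 1.** *If every invariant coupling is diagonal, then $\Gamma$ is IRM rigid and satisfies the conclusion of Theorem A(3). If every recurrent coupling is diagonal, then $\Gamma$ also satisfies all the conclusions of Theorem A(1).*

*Proof.* For a map $T$, put $\psi_T(g,h)=\tau(T(\lambda_g)\lambda_h^*)$. Complete positivity gives
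$$\sum_{i,j}\bar c_ic_j\,\psi_T(g_i^{-1}g_j,h_i^{-1}h_j)=\tau\Big(\sum_{i,j}\bar c_ic_j\,\lambda_{h_i}T(\lambda_{g_i}^*\lambda_{g_j})\lambda_{h_j}^*\Big)\ge0 .$$
As $T$ is unital and trace-preserving, $\psi_T$ is a coupling. It is diagonal exactly when $T$ is a Fourier multiplier, and then the symbol is $g\mapsto\psi_T(g,g)$. Moreover $\psi_T(x)$ is continuous in $T$, and $\psi_{t\cdot T}(x)=\psi_T(x^t)$.

So if $T$ is boomerang, then $\psi_T$ is recurrent and its restriction to the diagonal is boomerang. If $\mu$ is an IRM, then $\int|\psi_T|^2\,d\mu(T)$ is an invariant coupling, by the Schur product theorem. Since $\Gamma$ is countable, this coupling is diagonal only if almost every $\psi_T$ is. This proves the assertions about maps.

The assignment $M\mapsto E_M$ is continuous and equivariant. If $E_M$ is a Fourier multiplier, then $E_M(\lambda_g)=0$ unless $\lambda_g\in M$, so $M=L(H)$ with $H=\{g:\lambda_g\in M\}$. Finally, the formula $E_{L(H)}(\lambda_g)=1_H(g)\lambda_g$ shows that $H\mapsto L(H)$ is an equivariant homeomorphism onto a compact set. The assertions about subalgebras follow. ∎

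From now on $\psi$ is a coupling and $0<\varepsilon<1$.

**Lemma 2.** *Let $n=\lceil 2/\varepsilon^2\rceil$. If $|\psi(x_i)|>\varepsilon$ for $i=1,\dots,n$, then $|\psi(x_i^{-1}x_j)|>\varepsilon^2/2$ for some $i<j$.*

*Proof.* Write $\psi(x)=\langle\pi(x)\xi,\xi\rangle$, with $\pi$ a unitary representation and $\|\xi\|=1$. Put $v=\sum c_i\pi(x_i)\xi$, where $c_i=|\psi(x_i)|/\psi(x_i)$. If the conclusion failed, then
$$n^2\varepsilon^2<|\langle v,\xi\rangle|^2\le\|v\|^2\le n+n^2\varepsilon^2/2\le n^2\varepsilon^2 ,$$
a contradiction. ∎

Let $X_\varepsilon$ be the set of $x\in\Gamma\times\Gamma$ such that $|\psi(x^u)|>\varepsilon$ for some $u\in\Gamma$.

**Lemma 3.** *Let $\psi$ be recurrent and $x=(a,b)\in X_\varepsilon$.*

*(i) $a=1$ if and only if $b=1$.*

*(ii) For every $t\in\Gamma$ there is $k\ge1$ with $[x,t^k]\in X_{\varepsilon^2/2}$.*

*(iii) There is $m\ge1$ with $[b,a^m]=1$.*

*If $\psi$ is invariant, one can take $k,m\le2/\varepsilon^2$.*

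*Proof.* Part (i) holds because $\psi$ is a coupling.

For (ii), conjugate $x$ and $t$ simultaneously so that $|\psi(x)|>\varepsilon$. Let $n=\lceil2/\varepsilon^2\rceil$. By recurrence there are $k_1<\dots<k_n$ such that the elements $x_i=x^{t^{k_i}}$ satisfy $|\psi(x_i)|>\varepsilon$. In the invariant case take $k_i=i$. Now apply Lemma 2, noting that
$$x_i^{-1}x_j=[x,t^{k_j-k_i}]^{t^{k_i}}.$$

For (iii), take $t=a$ in (ii). This gives $(1,[b,a^m])\in X_{\varepsilon^2/2}$ for some $m\ge1$, and (i) applies. ∎

## 3. Proof of Theorem A(1) and A(2)

A *nontrivial relation* among elements $(y_f)_{f\in F}$ of a group is a nontrivial element of the free group on $F$ that is sent to $1$ by $f\mapsto y_f$.

**Proposition 4.** *Suppose $\Gamma=\Gamma_1\times\dots\times\Gamma_r$ has a recurrent coupling that is not diagonal. Then there are an index $j$ and a set $F\subseteq\Gamma_j$ with $|F|\le3$ such that, for every $t\in\Gamma_j$, the conjugates $(t^f)_{f\in F}$ satisfy a nontrivial relation. If the coupling is invariant, the relation can be taken from a finite list independent of $t$.*

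*Proof.* Choose $\varepsilon$ and an off-diagonal $x\in X_\varepsilon$. Choose $j$ such that the component $(g,h)\in\Gamma_j\times\Gamma_j$ of $x$ has $g\ne h$, and put $F=\{1,g,h\}$.

Let $t\in\Gamma_j$. Lemma 3(ii) gives $k\ge1$ with $(a,b):=[x,t^k]\in X_{\varepsilon^2/2}$. Since $t$ commutes with the other factors,
$$a=(t^g)^{-k}\,t^k,\qquad b=(t^h)^{-k}\,t^k .$$

If $g=1$, then $a=1$, so $b=1$ by Lemma 3(i). This is a nontrivial relation between $t$ and $t^h$. The case $h=1$ is symmetric.

Otherwise $|F|=3$, and Lemma 3(iii) gives $m\ge1$ with
$$\big[(t^h)^{-k}t^k,\ \big((t^g)^{-k}t^k\big)^m\big]=1 .$$
As a word in three free letters $t,t^g,t^h$ this is nontrivial, because deleting the letter $t$ leaves $[(t^h)^{-k},(t^g)^{-km}]$.

In the invariant case, $k\le2/\varepsilon^2$ and $m\le8/\varepsilon^4$. ∎

It remains to choose $t$. We use three standard facts. The *endpoints* of a loxodromic isometry of a hyperbolic space are its two fixed points at infinity. Two loxodromics are *independent* if they have no common endpoint.

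- **(H1)** An acylindrically hyperbolic group with no nontrivial finite normal subgroup has an acylindrical action on a hyperbolic space with a loxodromic element $s$ such that $\langle s\rangle$ is a maximal virtually cyclic subgroup ([H, Cor. 5.7]; see also [O2, Lemma 2.6]).
- **(H2)** A group acting acylindrically on a hyperbolic space with unbounded orbits is virtually cyclic or contains two independent loxodromics [O1, Theorem 1.1].
- **(H3)** (Ping-pong [G].) Sufficiently high powers of finitely many pairwise independent loxodromics freely generate a free group.

**Lemma 5.** *Let $\Lambda$ be acylindrically hyperbolic with no nontrivial finite normal subgroup, and let $F\subseteq\Lambda$ be finite. For some $t\in\Lambda$, the conjugates $(t^f)_{f\in F}$ satisfy no nontrivial relation.*

*Proof.* Take $s$ as in (H1). Consider the normalizer of $\langle s\rangle$ and the stabilizer of either endpoint of $s$. Each of these groups contains $s$ and contains no two independent loxodromics. By (H2) and maximality, each equals $\langle s\rangle$.

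Thus $\langle s\rangle$ has infinitely many conjugates, and distinct conjugates have no common endpoint. In particular they intersect trivially. After conjugating $s$, we may therefore assume that $\langle s\rangle$ misses the finite set $FF^{-1}\setminus\{1\}$.

The subgroups $\langle s\rangle^f$, $f\in F$, are then distinct, so the elements $s^f$ are pairwise independent. By (H3), a high power $t$ of $s$ works. ∎

**Proof of Theorem A(1).** Finite groups are amenable, so Lemma 5 applies to each factor. By Proposition 4, every recurrent coupling is diagonal. Apply Lemma 1. ∎

**Proof of Theorem A(2).** Suppose an invariant coupling is not diagonal. Take $j$, $F$ and the finite list of relations from Proposition 4. The conjugates $(z^f)_{f\in F}$ are free in $\Gamma_j*\langle z\rangle$, so the list gives finitely many nontrivial elements of $\Gamma_j*\langle z\rangle$. Every substitution $z\mapsto t\in\Gamma_j$ kills one of them.

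But for a countable mixed identity-free group, any finitely many nontrivial elements of $\Gamma_j*\langle z\rangle$ survive a common substitution [HO, Prop. 5.3]. So every invariant coupling is diagonal, and Lemma 1 applies. ∎

Lemma 1 also gives Theorem A(3) for these two classes.

## 4. Arithmetic groups

Let $G$ be a connected simple algebraic group with trivial centre over an algebraically closed field, identified with its group of points. Its only closed normal subgroups are $1$ and $G$. In §§4–5, topological terms refer to the Zariski topology.

Let $\rho\colon\Gamma\to G$ be a homomorphism with dense image. For Theorem A only inclusions are needed. Let $Z_\varepsilon\subseteq G\times G$ be the closure of the image of $\{x:|\psi(x)|>\varepsilon\}$ under $\rho\times\rho$. Consider two conditions:

- **(α)** Each $Z_\varepsilon$ is invariant under diagonal conjugation by $G$.
- **(β)** For each $\varepsilon$ there is $m\ge1$ such that $[b,a^m]=1$ for all $(a,b)\in Z_\varepsilon$.

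Both hold when $\psi$ is invariant. Condition (α) follows from the density of $\rho(\Gamma)$, and (β) follows from Lemma 3(iii) with $m=\lceil2/\varepsilon^2\rceil!$.

**Lemma 6.** *Assume (α) and (β). If $\psi(g,h)\ne0$, then one of $\rho(g)$, $\rho(h)$, $\rho(gh^{-1})$ is trivial. In particular, if $\rho$ is injective, then $\psi$ is diagonal.*

*Proof.* We first show that
$$V\subseteq Z_\varepsilon\text{ closed and irreducible}\quad\Longrightarrow\quad V^{-1}V\subseteq Z_{\varepsilon^2/2}.\tag{$*$}$$
Let $n=\lceil2/\varepsilon^2\rceil$. By Lemma 2, the finitely many closed sets
$$\{(x_1,\dots,x_n):x_i^{-1}x_j\in Z_{\varepsilon^2/2}\},\qquad i<j,$$
cover a dense subset of the Cartesian power $Z_\varepsilon^{\,n}$, and hence cover all of it. The irreducible variety $V^n$ lies in one of them. This proves $(*)$.

Now suppose $\psi(g,h)\ne0$ and $\rho(g),\rho(h)\ne1$. Put $x=(\rho(g),\rho(h))$ and
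$$V_0=\overline{\{x^t:t\in G\}},\qquad V_{i+1}=\overline{V_i^{-1}V_i}.$$
These sets are irreducible and invariant under diagonal conjugation. By (α) and $(*)$, each lies in some $Z_\delta$. For $i\ge1$ they contain the identity, so they increase, and by dimension they stabilize.

The limit is a closed subgroup $H\le G\times G$ that is invariant under diagonal conjugation and contains $[x,t]$ for all $t\in G$. It is proper by (β), since $G$ has trivial centre and does not have finite exponent.

Both projections of $H$ are nontrivial closed normal subgroups of $G$, so they equal $G$. The closed normal subgroup $\{b:(1,b)\in H\}$ is then trivial, as $H$ is proper. So an element of $H$ is determined by its first coordinate.

If $(a,b)$ and $(u,v)$ lie in $H$, then so do $(a^u,b^u)$ and $(a^u,b^v)$. Hence $b^u=b^v$ for every $b\in G$, and $u=v$. Thus $H$ lies in the diagonal, so $[\rho(g),t]=[\rho(h),t]$ for all $t\in G$. This says that $\rho(gh^{-1})$ is central, hence trivial. ∎

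By Lemmas 6 and 1, **every countable dense subgroup of $G$ is IRM rigid** and satisfies the conclusion of Theorem A(3).

**End of the proof of Theorem A(3).** An $S$-arithmetic subgroup of a split group meets each root subgroup in an infinite group. The root subgroups are connected, one-dimensional, and generate $G$. So the arithmetic group is dense in $G$, and the preceding statement applies. ∎

This completes the proof of Theorem A.

## 5. Proof of Theorem B

### 5.1. Boomerang maps in characteristic zero

Let $\Gamma\le G$ be dense, let $\psi$ be recurrent, and suppose $\psi(g,h)\ne0$. By Lemma 1 it suffices to show that $g=h$.

Let $P$ be the set of $t\in\Gamma$ for which $\overline{\langle t\rangle}$ is connected. It is invariant under conjugation and contains a positive power of every element. By Schur's theorem, a torsion linear group in characteristic zero is virtually abelian, so $\Gamma$ is not torsion. Hence $P$ generates a dense subgroup of $G$, and by dimension so does a finite subset $P_0\subseteq P$.

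Replace $\Gamma$ by $\langle g,h,P_0\rangle$ and restrict $\psi$. Now $\Gamma\le\mathrm{GL}_d(K)$ for a finitely generated field $K$. By Lemma 6, it remains to check (α) and (β) for the inclusion $\Gamma\le G$.

*Condition (α).* We use the Skolem–Mahler–Lech theorem [L]: in characteristic zero, the zero set of a linear recurrence sequence is the union of a finite set and finitely many arithmetic progressions.

Let $t\in P_0$ and $|\psi(x)|>\varepsilon$. The set $\{n\ge0:x^{t^n}\in Z_\varepsilon\}$ is infinite by recurrence. It is also the common zero set of finitely many linear recurrence sequences, so it contains an infinite arithmetic progression. The corresponding powers of $t$ are dense in the connected group $A=\overline{\langle t\rangle}$. Thus $x^u\in Z_\varepsilon$ for all $u\in A$, and so $Z_\varepsilon$ is $A$-invariant. Since $\langle P_0\rangle$ is dense, (α) follows.

*Condition (β).* The field $K$ is a finite extension of a purely transcendental extension of $\mathbb Q$. So only finitely many roots of unity have degree at most $d^2$ over $K$. Let $m$ be a common multiple of their orders.

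Suppose $\psi(a,b)\ne0$. By Lemma 3(iii), conjugation by $a$ has finite order on the $K$-span of the matrices $b^{a^i}$, $i\in\mathbb Z$. It is therefore diagonalizable over $\overline K$, with eigenvalues among these roots of unity. Hence $[b,a^m]=1$, and (β) follows by taking closures. ∎

### 5.2. Linear groups with trivial amenable radical

Let $\psi$ be an invariant coupling. Call a pair $(g,h)$ *bad* if $g\ne h$ and $\psi(g,h)\ne0$. By Lemma 1 we must show that no pair is bad. We use the following observation three times.

> $(**)$ If $x=(g,h)$ is bad and $gh^{-1}$ has infinitely many conjugates under a subgroup $N\le\Gamma$, then $[x,t]$ is bad for some $t\in N$.

To see this, choose $t_1,t_2,\ldots\in N$ giving distinct conjugates of $gh^{-1}$, and apply Lemma 2 to the pairs $x^{t_i}$. We get $\psi([x,t])\ne0$ for some $t=t_jt_i^{-1}$ with $i<j$. This $t$ does not commute with $gh^{-1}$, so $[g,t]\ne[h,t]$.

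Divide the closure of $\Gamma$ by its solvable radical, and then by the finite centralizer of the resulting identity component. The total kernel is virtually solvable, so $\Gamma$ embeds in the quotient. The identity component $Q$ of the quotient is semisimple and has trivial centralizer. Its projections $\rho_i\colon Q\to G_i$ onto its centreless simple quotients separate points. The normal subgroup $\Gamma_0=\Gamma\cap Q$ of $\Gamma$ is dense in $Q$.

An element with finitely many conjugates under a dense subgroup of a connected group centralizes that group. So if there is a bad pair, $(**)$ with $N=\Gamma_0$ gives a bad pair $(g,h)\in\Gamma_0\times\Gamma_0$.

For $c\in\Gamma_0$, let $N_c$ be its normal closure in $\Gamma_0$. If $c\ne1$, then $\rho_i(c)\ne1$ for some $i$, and $\rho_i(N_c)$ is dense in $G_i$. Thus $c$ has infinitely many $N_c$-conjugates.

Put $c=gh^{-1}$. By Lemma 6 applied to $\Gamma_0$, each $\rho_i$ kills one of $g,h,c$. Therefore
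$$N_g\cap N_h\cap N_c=1 .$$
By $(**)$ with $N=N_c$, there is a bad pair $(a,b)$ with $a\in N_g\cap N_c$ and $b\in N_h\cap N_c$. Then $a\ne1$ and $N_a\cap N_b=1$, so $N_a$ commutes with $b$. Hence $ab^{-1}$ has infinitely many $N_a$-conjugates. By $(**)$ with $N=N_a$, some pair $([a,t],1)$ is bad. This contradicts the definition of a coupling. ∎
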